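\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\ve}{\varepsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\UU}{\mathcal U}

\begin{document}
\begin{center}
{\bf\Large Naked Singularity in the Collapse of an\\[3pt] Inhomogeneous Dust Cylinder}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We study the collapse of an infinite solid cylinder of dust, with no relation imposed between the metric functions and with the gravitational radiation included exactly. The cloud has small mass per unit length, starts nearly at rest, and is densest on the axis. For an open set of such smooth data we prove that a shell-focusing singularity forms on the axis, before any shells cross and without trapped cylinders. At proper time $\tau$ before the singularity, the central density obeys the universal law $4\pi\rho\sim 1/[\tau^2\ln(1/\tau)]$. We construct the vacuum exterior out to infinity and show that the singularity is globally naked.
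\end{abstract}

\section{Introduction}

For spherical dust the outcome of collapse is well understood. A homogeneous ball ends in a covered singularity, whereas a ball whose density falls off quadratically from the centre forms a shell-focusing singularity from which light can escape \cite{es,chr}; see \cite{smith} for the present state of that theory. These results, and their extension to the Szekeres metrics \cite{jk}, rest on explicit solutions without gravitational waves. An infinite cylinder is the simplest body of dust that radiates as it collapses, and for it no general solution is available.

Thorne \cite{tho} showed that an isolated cylinder forms no horizon, so that any singularity it produces is expected to be naked. Such singularities have been found for thin and hollow shells \cite{ech,nol,nkmh}. For solid clouds the exact results concern special solutions. Gutti, Singh, Sundararajan and Vaz \cite{gssv} tied the axial metric function to the azimuthal one. They obtained homogeneous collapse with a covered singularity, and argued by counting free functions that it has a time dependent exterior. Tod and Mena \cite{tm} proved that this exterior exists, but that it contains trapped cylinders and cannot be asymptotically flat (see also \cite{nn}). The inhomogeneous solution of Senovilla and Vera \cite{sv} meets the same obstruction \cite{brito,mena}. For an isolated solid cloud, the closest earlier work is the numerical study of Chiba \cite{chi}, in which a singularity forms on the axis with very little radiation; see also the discussion in \cite{nm}. We know of no proof that a solid cloud stays regular until its axis becomes singular, or that its field survives up to the light cone of that singularity.

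We prove both facts here, for an open set of clouds of small mass per unit length, and we find the rate at which the density diverges. The result is the cylindrical counterpart of Christodoulou's theorem \cite{chr}. Since the cylinder is meant to model a long spindle \cite{st}, we also obtain finite, asymptotically flat clouds that form a locally naked line singularity.

The proof compares each shell with Newtonian free fall \cite{pen}, as was done for gaseous stars in \cite{ghj}. We differentiate the wave equation only along the dust flow, an idea used for cosmological dust in \cite{hs}. We control the waves with a radial multiplier of the kind introduced by Morawetz \cite{mor}, here attached to the falling shells. It expresses the fact that waves leave the shrinking core too quickly to be amplified by it.

\section{Equations for an inhomogeneous dust cylinder}

We set $G=c=1$ and use comoving synchronous coordinates, as in \cite{gssv}:
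\begin{equation}\label{met}
ds^2=-dt^2+L^2(t,r)\,dr^2+M^2(t,r)\,dz^2+B^2(t,r)\,d\phi^2 .
\end{equation}
Outside the cloud the coordinates are attached to freely falling test particles. The axis is regular when $L$, $M$ and $B/r$ are smooth positive functions of $t$ and $r^2$, with $B/r=L$ at $r=0$. We do not make the assumption $B=rM$ of \cite{gssv}.

We write a dot for $\partial_t$ and a prime for $\partial_r$. Let $R=MB$ be the area radius, and put $P=LR$ and $N=L/R$. Conservation of mass gives $4\pi\rho=\mu'(r)/P$, where $\mu/2$ is the rest mass per unit $z$ inside the shell $r$. Define
\begin{gather*}
H=\frac{\dot R}{R},\qquad \theta=\frac{\dot L}{L},\qquad X=\frac{\dot M}{M},\qquad
\Gamma=\frac{R'}{L},\qquad q=\frac{RM'}{LM},\\
Y=q+\mu,\qquad \alpha=X(H-X),\qquad \kappa=\frac{q(\Gamma-q)}{R^2}.
\end{gather*}
Einstein's equations are then equivalent to
\begin{gather}
\ddot R=R(\alpha+\kappa),\qquad \ddot L=L(\alpha-\kappa-4\pi\rho),\label{RL}\\
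\dot\Gamma=q(H-2X)+X\Gamma,\label{Gt}\\
Y'=\partial_t(PX),\qquad X'=\partial_t(Nq),\label{wave}\\
\Gamma'=\partial_t(L\dot R)-2\mu'=P(\theta H+\alpha+\kappa-8\pi\rho).\label{Gr}
\end{gather}
The first of (\ref{RL}) is $G_{rr}=0$. The second follows from it and the $tt$ Ricci equation $\ddot L/L+\ddot M/M+\ddot B/B=-4\pi\rho$. Equation (\ref{Gt}) is $G_{tr}=0$. The $zz$ and $\phi\phi$ Ricci equations read $\Box\ln M=\Box\ln B=-4\pi\rho$, and they give the first of (\ref{wave}) and (\ref{Gr}). The second of (\ref{wave}) equates the mixed derivatives of $\ln M$. The pair $(X,Y)$ describes the gravitational wave, with the static field $q=-\mu$ subtracted.

We label the shells so that $R(0,r)=\ve r$, with the matter contained in $r\le1$, and we scale $z$ so that $M(0,0)=1$. With $s=r^2$, put
\begin{equation}\label{scal}
R=\ve r y,\quad L=\ve l,\quad \mu=\ve^2 s\,g(s),\qquad\mbox{so that}\qquad
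\Gamma l=y+2sy_s,\quad 4\pi\rho=\frac{2(sg)_s}{ly}.
\end{equation}
The function $g$ measures the initial mean density inside a shell. We fix the unit of length by $g(0)=1$. The mass per unit length of the cloud is then $\ve^2g(1)/2$. Equations (\ref{RL}) become
\begin{equation}\label{yl}
\ddot y=-\frac{g\Gamma}{y}+e_+y,\qquad
\ddot l=\frac{g\Gamma l}{y^2}-\frac{2(sg)_s}{y}+e_-l,\qquad
e_\pm=\alpha\pm\frac{\Gamma Y-q^2}{R^2}.
\end{equation}

Setting $\Gamma=1$ and $e_\pm=0$ gives Newtonian free fall. Its solution from rest is
\begin{equation}\label{newt}
y_N=\mathcal Y(\sqrt g\,t),\qquad l_N=y_N+2s\,\partial_sy_N ,
\end{equation}
where $\mathcal Y\ddot{\mathcal Y}=-1$, $\mathcal Y(0)=1$ and $\dot{\mathcal Y}(0)=0$. The function $\mathcal Y$ reaches zero when its argument is $\sqrt{\pi/2}$.

\section{Initial data and statement of the result}

Regard $r$ as the radius $|{\bf x}|$ in an auxiliary plane, and put ${\bf Y}=Y{\bf x}/r^2$. The free data are $g$ and the values of $H$, $X$ and $\bf Y$ at $t=0$, all smooth in the plane. The remaining data follow from $y=1$, $l=1/\Gamma$, $M'/M=Nq$ and the two constraints
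\begin{equation}\label{con}
\theta=(rH)'-\frac{\dot\Gamma}{\Gamma},\qquad
\Gamma\Gamma'=\ve^2r(\theta H+\alpha)+\frac{q(\Gamma-q)}{r}-2\Gamma\mu' .
\end{equation}
Here $\dot\Gamma$ is given by (\ref{Gt}), and $\Gamma=1$ on the axis.

Let $\|\cdot\|$ be the $C^8$ norm on the disc $r\le5/\ve$, and let $C_0>1$ be any constant. We assume
\begin{gather}
(sg)_s\ge0,\qquad \|g\|\le C_0,\qquad g(1)\ge1/C_0,\qquad g_s\le-1/C_0\ \mbox{ for }s\le1,\label{D1}\\
\|(1+r^2)H\|\le C_0\ve,\qquad \|X\|\le C_0\ve^3,\qquad\|{\bf Y}\|\le C_0\ve^4 .\label{D2}
\end{gather}
Recall also that $g(0)=1$ and that $(sg)_s=0$ for $s\ge1$. Beyond the disc we allow any smooth vacuum data which extend to $R=\infty$ and satisfy $\sup|\dot R|/\Gamma<1$.

For an example, let $(sg)_s=D(s)$ be any smooth non-increasing profile with $D(0)=1$, $D_s(0)<0$ and $D=0$ for $s\ge1$. Then (\ref{D1}) holds for some $C_0$. Take $H=X=0$, take $Y=0$ for $R\le5$, and let $Y$ rise to $\mu$ between $R=5$ and $R=6$. These data are flat, with a conical deficit, for $R\ge6$.

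Small perturbations of the free data preserve our assumptions, with $2C_0$ in place of $C_0$, once the units are readjusted. The following result therefore applies to an open set of data of the form (\ref{met}).

\begin{theorem}
For every $C_0$ there is an $\ve_0>0$ such that the above data, with $\ve<\ve_0$, evolve as follows. Here $o(1)$ refers to the limit $\ve\to0$.

(i) There are a time $t_0=\sqrt{\pi/2}+o(1)$ and an outgoing radial null ray $\HH$, starting from the axis at $t_0$, such that the solution is smooth everywhere between the initial surface and $\HH$. In this region no shells of the cloud cross and no cylinder of symmetry is trapped.

(ii) On the axis, as $\tau=t_0-t\to0$, the function $M$ tends to a limit $M_0=1+o(1)$, and
\begin{equation}\label{law}
y\sim\tau\sqrt{2M_0\ln(1/\tau)},\qquad 4\pi\rho\sim\frac{1}{\tau^2\ln(1/\tau)} .
\end{equation}

(iii) Away from the axis, the metric and the density extend continuously to $\HH$. This ray leaves the cloud and reaches $R=\infty$ at a finite Einstein--Rosen retarded time. The singularity is thus globally naked.
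\end{theorem}

Sections 4 to 10 contain the proof. Throughout, $c$ and $C$ are positive constants which depend only on $C_0$.

\section{Local evolution}

We evolve $y,l,\dot y,\dot l,\Gamma,X,{\bf Y}$ by (\ref{Gt}), (\ref{wave}) and (\ref{yl}), and recover $M$ from $X$. In the plane, (\ref{wave}) reads
\begin{equation}\label{plane}
\ve^2\partial_t(lyX)={\rm div}\,{\bf Y},\qquad
\partial_t\big[(l/y)({\bf Y}-\ve^2g{\bf x})\big]=\nabla X .
\end{equation}
Since $q={\bf x}\cdot{\bf Y}-\mu$ and $q^2/r^2=|{\bf Y}-\ve^2g{\bf x}|^2$, the only term which is not a smooth function of $\bf x$ and the unknowns is $Y/R^2$. Let $\mathcal Ah({\bf x})=\int_0^1h(a{\bf x})\,a\,da$ and $\omega=\mathcal A(lyX)$. Then
\[
Y/r^2=\mathcal A\,{\rm div}\,{\bf Y}=\ve^2\dot\omega .
\]
We remove this term from (\ref{yl}) by using $\dot y-\Gamma\omega/y$ and $\dot l+\Gamma l\omega/y^2$ as unknowns in place of $\dot y$ and $\dot l$. The result is a symmetric hyperbolic system with characteristic speeds $0$ and $\pm1/L$, whose undifferentiated terms contain $\omega$.

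A symmetric hyperbolic system with smooth data has a unique smooth local solution. The solution continues as long as it is bounded in $C^1$ and the system does not degenerate, which here means that $y$ and $l$ stay away from zero \cite{kato,majda}. The proof needs only $L^2$ Lipschitz bounds and Moser's Sobolev estimates for the undifferentiated terms. These hold in the presence of $\omega$, because $\mathcal A$ is bounded on $L^\infty$ and on each Sobolev space $H^k$ of every disc centred on the origin. Uniqueness preserves the rotation and reflection symmetries. In regions away from the axis we apply the same theorem to the original equations in $(t,r)$, and $\omega$ is not needed.

To check the constraints, put $\mathcal C_1=R'-\Gamma L$ and $\mathcal C_2=\Gamma'-\partial_t(L\dot R)+2\mu'$. Differentiating the first of (\ref{RL}) and (\ref{Gt}) in $r$, and using the evolution equations, gives
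\[
\ddot{\mathcal C}_1=X\dot{\mathcal C}_1-(X^2+\kappa)\mathcal C_1+\frac qR\,\mathcal C_2,\qquad
\dot{\mathcal C}_2=X\mathcal C_2+\frac qR(\dot{\mathcal C}_1-H\mathcal C_1).
\]
By (\ref{con}) the initial values vanish, so $\mathcal C_1=\mathcal C_2=0$. The relation $M'/M=Nq$ is preserved by (\ref{wave}). On the axis (\ref{Gt}) gives $\Gamma=M$, which is the condition $B/r=L$. We therefore have a solution of Einstein's equations with a regular axis.

We shall need the initial values of the time derivatives, which we denote by $X^{(j)}=\partial_t^jX$ and so on. At $t=0$, integration of (\ref{con}) gives $|\Gamma-1|\le C\ve^2|\ln\ve|$ on the disc. Differentiation of (\ref{con}) then shows that
\[
y,\quad l,\quad\Gamma,\quad\dot y/\ve,\quad\dot l/\ve,\quad X/\ve^3,\quad{\bf Y}/\ve^4
\]
are bounded in $C^7$. By (\ref{Gt}), (\ref{yl}) and (\ref{plane}), the derivative $\ve\partial_t$ of each of these is a smooth function of them, their first spatial derivatives and $\mathcal A\,{\rm div}\,{\bf Y}/\ve^4$. Its coefficients are bounded, with their derivatives, uniformly in $\ve$. Iterating, we find
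\begin{equation}\label{init}
|X^{(j)}|\le C\ve^{3-j},\qquad |Y^{(j)}|\le C\ve^{4-j}\min(r,r^2)\qquad(t=0,\ j\le5).
\end{equation}

\section{Trial bounds for the collapsing cloud}

Fix $t_f<2$, depending only on $C_0$, such that
\[
\sqrt{\pi/2}<t_f<\sqrt{\pi/2}\,(1-1/C_0)^{-1/2}.
\]
Since $g(1)\le1-1/C_0$, the Newtonian shells with $r\ge1$ have $y_N\ge c$ up to this time. We work in the region
\[
\UU=\{0\le t\le t_f,\ \ \ve r+2t\le5\}.
\]
Follow the outgoing ray $dt/dr=L$ backwards from a point. Let $u$ be the time at which it meets the axis, and put $u=0$ if it meets the initial surface first. Define
\begin{gather*}
y_0=\min_{0\le t\le u}y(t,0),\qquad \sigma=\min(s,1),\qquad \delta=\ve y_0^{3/2},\qquad\lambda=R+\delta,\qquad m=\lambda/R,\\
\beta=\frac1{(1+r)y},\qquad b=\frac\beta y,\qquad\Lambda=|\ln\ve|+|\ln y|,\qquad\eta=\ve^{3/2}y^{-1/16}.
\end{gather*}
Up to logarithms, $\delta$ is the radius of the dense core when the ray left it, while $\beta$ and $b$ will bound the contraction rates and the tidal field. To allow for a loss at the axis in the highest derivatives, put
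\[
m_0=m_1=m_2=m_3=1,\qquad m_4=m^{1/2},\qquad m_5=m .
\]
These weights satisfy $m_im_j\le m_{i+j}$.

We use a continuity argument. Its first stage concerns the regions $\UU\cap\{t\le t_1\}$ and produces the singular time $t_0$. In the second stage we adjoin to $\UU\cap\{t<t_0\}$ the regions $\UU\cap\{u\le u_1,\ t\le t_1\}$, with $u_1<t_0$. Suppose that on a region of either kind the solution is smooth and obeys
\begin{gather}
|\Gamma-1|\le\ve,\qquad y\le2,\qquad \Lambda^{-K}\le\frac{y}{y_0+\sigma}\le\Lambda^K,\qquad
\frac12\le\frac{\Gamma l}{y}\le\Lambda^K,\label{B1}\\
|H|+|\theta|\le\Lambda^K\beta,\qquad\mbox{and for }r\le1,\quad |y_s|+y^2|H_s|\le\Lambda^K,\label{B2}\\
\delta^j|X^{(j)}|\le\eta\,m_j,\qquad \delta^j|Y^{(j)}|\le\eta\,m_{j+1}R^2/\lambda\qquad(0\le j\le4).\label{B3}
\end{gather}
For $K\ge1$ and small $\ve$, these hold strictly at $t=0$. We shall show that they imply strictly better bounds, if $K$ is first chosen in terms of $C_0$ and $\ve$ is then taken small.

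We write $A\lesssim A_*$ if $|A|\le\Lambda^nA_*$, with $n$ depending only on $C_0$ and $K$. We write $A\approx A_*$ if this holds in both directions. All $o(1)$ terms are uniform on the region. A positive power of $\ve$ times a positive power of $y$ absorbs any power of $\Lambda$.

From (\ref{B1}) we have $l\approx y\approx y_0+\sigma$. Treating $r\le1$ and $r\ge1$ separately gives
\begin{gather}
\lambda\approx\ve(1+r)y^{3/2},\qquad \lambda\beta\approx\ve y^{1/2},\qquad\delta b\lesssim\beta,\qquad\eta\lesssim\beta,\label{size1}\\
g/y^2+\rho\lesssim b,\qquad m\mu\lesssim\ve^2y,\qquad m\mu/R\lesssim\ve y^{1/2}\beta .\label{size2}
\end{gather}
Also, $\Lambda$ is within constant factors of $|\ln\ve|+|\ln(y_0+\sigma)|$ and of $|\ln\ve|+|\ln\lambda|$. Since $\dot R\lesssim\lambda\beta$,
\begin{equation}\label{slow}
\dot R=o(1).
\end{equation}
For $r\ge1/\ve$ we have $\theta\lesssim\ve$, and so $l=1+o(1)$. The outer edge of $\UU$ is therefore spacelike.

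Next, $|\alpha|+q^2/R^2\lesssim\eta\beta$, so that
\begin{equation}\label{e}
e_\pm\lesssim\eta/\lambda\approx\ve^{1/2}y^{7/16}\,b .
\end{equation}
For $r\le1$ this gives $y\ddot y=-g+o(1)$. Thus $y$ is concave in $t$, $y\le1+o(1)$, and $\dot y^2=(2g+o(1))\ln(1/y)+o(1)$. With $\Lambda_y=1+|\ln y|$, it follows that
\begin{equation}\label{fall}
|\dot y|\le C\Lambda_y^{1/2},\qquad\mbox{and}\qquad \dot y\le-c\Lambda_y^{1/2}\ \mbox{ once }y\le\tfrac12 .
\end{equation}
For a fixed exponent $a$, the integral $\int_0^ty^{-a}dt$ along such a shell is therefore at most $C$, $C\Lambda$ or $Cy^{1-a}$, according as $a<1$, $a=1$ or $a>1$.

Finally, we claim that
\begin{equation}\label{Hj}
\delta^{j-1}\big(|H^{(j)}|+|\theta^{(j)}|\big)\lesssim b\,m_j\qquad(1\le j\le5).
\end{equation}
Suppose this is known through order $j$, where $0\le j\le4$. Then $\delta^i(|H^{(i)}|+|\theta^{(i)}|+|X^{(i)}|)\lesssim\beta m_i$ for $i\le j$. For the same $i$, applying $\delta^i\partial_t^i$ to a power of $y$, $l$ or $R$ costs only a power of $\Lambda$, and $\delta^i(|\Gamma^{(i)}|+|q^{(i)}|)\lesssim1$. No factor of $m$ arises here, because at most three derivatives of $H$, $\theta$ and $X$ enter, and because $\delta^i|Y^{(i)}|\le\eta R$. Now differentiate
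\[
\dot H=-H^2+\alpha+\kappa,\qquad\dot\theta=-\theta^2+\alpha-\kappa-4\pi\rho,\qquad
\kappa=\Big(\frac Y{R^2}-\frac g{y^2}\Big)(\Gamma-q)
\]
$j$ times. Using $\beta^2\le b$, $\eta/\lambda\lesssim b$ and (\ref{B3}), we obtain (\ref{Hj}) at order $j+1$. Since $\dot P/P=\theta+H$ and $\dot N/N=\theta-H$, we also have
\begin{equation}\label{Pj}
\delta^{j-2}\big(|P^{(j)}|/P+|N^{(j)}|/N\big)\lesssim b\,m_{j-1}\qquad(2\le j\le6).
\end{equation}

\section{Control of the gravitational wave}

In this section we improve (\ref{B3}). For $k\ge1$, time derivatives of (\ref{wave}) give
\begin{equation}\label{comm}
\partial_rY^{(k-1)}=P\big(X^{(k)}+F_k\big),\qquad
\partial_rX^{(k-1)}=L\big(Y^{(k)}/R+G_k\big),
\end{equation}
where
\[
F_k=\sum_{i=1}^k\binom ki\frac{P^{(i)}}PX^{(k-i)},\qquad
G_k=\sum_{i=1}^k\binom ki\frac{N^{(i)}}N\frac{q^{(k-i)}}R .
\]
Fix $k$ with $1\le k\le5$, and put
\[
U=X^{(k)},\qquad V=Y^{(k)}/R,\qquad W=\Gamma Y^{(k-1)}/R^2 .
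\]
From (\ref{B3})--(\ref{size2}) and (\ref{Pj}) we obtain
\begin{gather}
\delta^{k-1}F_k\lesssim\eta\beta m_{k-1},\qquad
\delta^{k-1}(|F_k|+|G_k|)\lesssim\beta m_{k-1}\Big(\eta+\frac\mu R\Big)\lesssim\frac{\ve^2m_{k-1}}\lambda,\label{FG}\\
|F_{k+1}|+|G_{k+1}|\lesssim\beta(|U|+|V|)+\delta^{1-k}\,b\,m\Big(\eta+\frac\mu R\Big).\label{FG1}
\end{gather}
In (\ref{FG1}) the first term comes from $i=1$ and the second from $i\ge2$.

Take the time independent weight $f=\ve^{3/4}r^{1/2}$, which is $o(1)$ on $\UU$, and define
\begin{align*}
\mathcal E&=P\big[\tfrac12(U^2+V^2)+fUV-\tfrac12fVW\big],\\
\mathcal F&=R\big[UV+\tfrac12f\big(U^2+V^2-UW-\tfrac12W^2\big)\big],\\
\mathcal B&=\tfrac12f'R\big(U^2+V^2-UW-\tfrac12W^2\big)+\tfrac34fR'W^2 .
\end{align*}
We eliminate $X^{(k+1)}$ and $Y^{(k+1)}$ from $\dot{\mathcal E}$ by (\ref{comm}) at order $k+1$, and $\partial_rY^{(k-1)}$ from $\mathcal F'$ by (\ref{comm}) at order $k$. This gives the identity
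\begin{equation}\label{id}
\begin{split}
\dot{\mathcal E}-\mathcal F'+\mathcal B={}&\mathcal Q+\tfrac12fR'F_k(U+W)\\
&-P\big[F_{k+1}(U+fV)+G_{k+1}(V+fU-\tfrac12fW)\big],
\end{split}
\end{equation}
where
\[
\mathcal Q=\frac P2\Big[(\theta+H)U^2+(\theta-H)V^2+2f\theta UV
-f\Big(\theta-2H+\frac{\dot\Gamma}\Gamma\Big)VW\Big]+\frac{fR\Gamma'}{2\Gamma}W(U+W).
\]

The bound $\Gamma l\ge y/2$ says that $fR'\ge f'R=\ve fy/2$. Hence
\[
\mathcal B\ge\tfrac18\ve fy\,(U^2+V^2+W^2).
\]
By (\ref{Gr}), $R\Gamma'\lesssim RPb\lesssim P\beta$. Thus both $\mathcal Q$ and the contribution of the first term of (\ref{FG1}) are $\lesssim P\beta(U^2+V^2+W^2)$. They are absorbed by $\mathcal B$, because
\[
\frac{P\beta}{\ve fy}\approx\frac{\ve^{1/4}r^{1/2}}{1+r}\lesssim(\ve y)^{1/4}.
\]
This is the step that overcomes the non-integrable growth of $H$ and $\theta$ at the singularity. Applying Cauchy's inequality to the other terms, and then (\ref{size1}) and (\ref{size2}), we find that $\dot{\mathcal E}-\mathcal F'$ is bounded above by a power of $\Lambda$ times
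\begin{equation}\label{src}
\delta^{2-2k}\Big[\frac{\ve y}{f}\,b^2(\lambda^2\eta^2+m^2\mu^2)+\ve fy\,\eta^2\beta^2m\Big]
\lesssim\delta^{2-2k}\,\ve^{17/4}r^{-1/2}\beta .
\end{equation}

Take any point $p$ of the region. Let $\Sigma$ be the upper boundary of $\UU\cap\{u\le u(p),\ t\le t(p)\}$. This curve starts on the axis, passes through $p$, and ends on the initial surface at $r=5/\ve$. It has slope $dt/dr=\nu L$ with $|\nu|\le1$. On and below it, $\delta\ge\delta(p)$.

We integrate over the set below $\Sigma$. The flux $\mathcal F$ vanishes on the axis. By (\ref{init}), the initial surface contributes at most $C\ve^4\delta(p)^{2-2k}$. By (\ref{fall}) and the bound $\Lambda\le C(|\ln\ve|+|\ln\sigma|)$, the integral of $\Lambda^nr^{-1/2}\beta$ is at most a power of $|\ln\ve|$. Therefore
\[
\int_\Sigma(\mathcal E+\nu L\mathcal F)\,dr\le C\ve^4\delta(p)^{2-2k}.
\]
Put $\Phi=U^2+V^2+2\nu UV$, which dominates both $(U+\nu V)^2$ and $(V+\nu U)^2$. Then
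\[
\mathcal E+\nu L\mathcal F\ge P\big[\tfrac12(1-f)\Phi-\tfrac12fW(V+\nu U)-\tfrac14fW^2\big]
\ge P\big(\tfrac14\Phi-fW^2\big).
\]
By (\ref{B3}), $\delta^{2k-2}PfW^2\lesssim\ve^{15/4}r^{-1/2}\sigma^{-1/8}$. Its integral over $r\le5/\ve$ is at most $\ve^{13/4}$ times a power of $|\ln\ve|$. We conclude that
\begin{equation}\label{flux}
\int_\Sigma P\,\Phi\,dr\le\ve^{16/5}\,\delta(p)^{2-2k}\qquad(1\le k\le5).
\end{equation}

It remains to deduce pointwise bounds. For the rest of this section we freeze $\delta=\delta(p)$ in $\lambda$ and $m$, and read $\Lambda$ as $|\ln\ve|+|\ln\lambda|$. This only weakens the final bound in (\ref{FG}) on $\Sigma$, and it changes nothing at $p$. Along $\Sigma$ we have $dR/dr=(1+o(1))L$ by (\ref{slow}). With $j=k-1$, we also have
\begin{equation}\label{along}
\frac{dX^{(j)}}{dr}=L(V+\nu U+G_k),\qquad\frac{dY^{(j)}}{dr}=P(U+\nu V+F_k).
\end{equation}
Integrate the first equation inwards from the initial surface, and the second outwards from the axis. Apply the Schwarz inequality with (\ref{flux}), using $\int_r^{5/\ve}(L/R)\,dr\le C\ln(10/R)\lesssim m$ and $\int_0^rP\,dr\le R^2$. Together with (\ref{init}) and (\ref{FG}) this gives, everywhere on $\Sigma$,
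\[
\delta^jX^{(j)}\lesssim\ve^{8/5}m^{1/2},\qquad\delta^jY^{(j)}\lesssim\ve^{8/5}R\qquad(j\le4).
\]

These bounds suffice for $j=4$, and for all $j$ where $R\ge\delta$, since there $m\le2$. Now let $R\le\delta$ and $j\le3$. Inserting them in (\ref{along}) gives $dX^{(j)}/dR\lesssim\ve^{8/5}\delta^{-j-1}m^{1/2}$. Integration from $R=\delta$ yields $\delta^jX^{(j)}\lesssim\ve^{8/5}$. The second equation then gives $dY^{(j)}/dR\lesssim\ve^{8/5}\delta^{-j-1}m_{j+1}R$, which we integrate from the axis. Thus at every point
\begin{equation}\label{better}
\delta^jX^{(j)}\lesssim\ve^{8/5}m_j,\qquad\delta^jY^{(j)}\lesssim\ve^{8/5}m_{j+1}R^2/\lambda\qquad(j\le4).
\end{equation}
Since $\ve^{8/5}\Lambda^n=o(\eta)$, this improves (\ref{B3}).

\section{Motion of the dust shells}

We now improve (\ref{B1}) and (\ref{B2}). By (\ref{better}), we may from here on take $\eta=\ve^{3/2}$ in all estimates written with $\lesssim$. Equation (\ref{Gt}) gives $\dot\Gamma\lesssim\eta$, and integration along the shells gives $\Gamma-1=o(\ve)$.

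For $r\ge1$, equations (\ref{yl}) differ from the Newtonian ones by $o(1)/(1+r)$. The solution (\ref{newt}) satisfies $c\le y_N\le l_N\le C$, because $g$ is decreasing. By Gronwall's inequality, $y-y_N$ and $l-l_N$ are $o(1)$. Then $|\ddot y|+|\ddot l|\le C/(1+r)$, and so $|H|+|\theta|\le C/(1+r)$. This improves the bounds for $r\ge1$.

For $r\le1$ we must show that each shell lags behind those inside it. The lag $w=y_s$ obeys
\begin{equation}\label{w}
\ddot w=\Gamma\Big(\frac{gw}{y^2}-\frac{g_s}y\Big)+E .
\end{equation}
The error $E$ has two expressions. The first comes from differentiating the equation for $y$, and the second from $2sw=\Gamma l-y$:
\begin{equation}\label{E}
E=-\frac{g\Gamma_s}y+e_+w+y\,\partial_se_+
=\frac{\Gamma le_--ye_++\dot\Gamma\dot l+\partial_t(\dot\Gamma l)}{2s}.
\end{equation}
We use the first in the core, defined by $s\le y_0$, and the second outside it. Since $y_0$ does not increase along a shell, each shell stays in the core for an initial interval of time.

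At a point of the core, integration along the ray gives $t-u\lesssim\ve y_0^{3/2}$. By (\ref{fall}), the central value of $y$ changes by only $o(y_0)$ in this time. In particular, in the second stage of the argument the core lies in $t<t_0$. The segment of constant $t$ joining the point to the axis therefore lies in our region. On this segment
\[
y\approx y_0,\qquad\lambda\approx\delta\approx\ve y^{3/2},\qquad P/r\approx\delta^2/y,\qquad q/R^2\lesssim y^{-2}.
\]
Now use (\ref{Gr}), the second of (\ref{wave}), and their time derivatives. Since $Y^{(j)}/R^2\lesssim\eta\delta^{-j-1}$ for $j\le2$, and $y^{-3}\approx\ve^2/\delta^2$, they give
\[
|\Gamma'|+\delta|\dot\Gamma'|\lesssim P/y^2,\qquad|X'|+\delta|\dot X'|\lesssim P\eta/\delta^2 .
\]
In particular $\Gamma_s\lesssim\ve^2$ and $X_s\lesssim\eta/y$. The function $\tilde X=X/\Gamma$ obeys the same bounds as $X$.

Integrating by parts in $Y=\partial_t\int_0^rRR'\tilde X\,dr$, and then differentiating, we obtain
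\[
\Big(\frac Y{R^2}\Big)'=H'\tilde X+\frac{R'}{R^3}\int_0^r\partial_t\big(R^2\tilde X'\big)\,dr .
\]
The last term is $\lesssim P\eta/\delta^3$. Hence $\partial_s(Y/R^2)\lesssim\eta/(\delta y)$, and so $\partial_s(q/R^2)\lesssim y^{-3}$. Writing $q^2/R^2=\ve^2sy^2(q/R^2)^2$ shows that its $s$ derivative is $\lesssim\ve^2/y^2$. Also $\alpha_s\lesssim\eta/y^2$. In the core we therefore have
\begin{equation}\label{core}
\partial_se_\pm\lesssim\frac\eta{\delta y},\qquad E\lesssim\ve^{1/2}y^{-3/2}.
\end{equation}

Outside the core, $y\approx s$. In the second expression (\ref{E}), the first three terms are then $\lesssim\ve^{1/2}y^{-3/2}$. The time integral of the fourth is $\lesssim\eta$. Since $\dot w(0)=O(\ve)$, integration with (\ref{fall}) gives, along every shell,
\[
\Big|\dot w(0)+\int_0^tE\,dt\Big|\le\ve^{1/3}y^{-2/3}.
\]
Define $\bar w$ by $\ddot{\bar w}=\Gamma(gw/y^2-g_s/y)$, with zero initial value and velocity. As $w(0)=0$, one more integration gives $|w-\bar w|\le C\ve^{1/3}$.

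We claim that $\ddot{\bar w}>1/(2C_0)$. This holds initially, and as long as it holds,
\begin{equation}\label{lag}
w\ge\frac{t^2}{4C_0}-C\ve^{1/3}.
\end{equation}
Then either $w\ge0$, or else $t$, $w$ and $y-1$ are all $o(1)$. In both cases (\ref{D1}) gives $\ddot{\bar w}\ge(1-o(1))/C_0$, and the claim follows by continuity.

In particular $\bar w$ is increasing, so (\ref{fall}) gives
\[
0\le\dot{\bar w}\le C(1+\bar w)\int_0^t\frac{dt}{y^2}\le\frac{C(1+\bar w)}{y\Lambda_y^{1/2}},
\qquad\mbox{and hence}\qquad\ln(1+\bar w)\le C+C\ln\Lambda_y .
\]
Since $H_s=\dot w/y-w\dot y/y^2$, there is an exponent $C_1$, depending on $C_0$ but not on $K$, such that
\begin{equation}\label{wup}
|w|+y|\dot w|+y^2|H_s|\le\Lambda^{C_1}.
\end{equation}

Next we show that
\begin{equation}\label{ycomp}
c\,(y_0+s)\le y\le\Lambda^{C_1+1}(y_0+s)\qquad(r\le1).
\end{equation}
For $t\le1/2$ this is clear, since $y$ and $y_0$ exceed $1/2$. A ray crosses the cloud in time $o(1)$. So for $t\ge1/2$ the ray through the point left the axis after $t=1/3$, and $w\ge c$ along it by (\ref{lag}). On this ray $dy/dr=2rw+LHy$, and $\int L|H|\,dr\le\ve\int\Lambda^ndr=o(1)$. Hence
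\[
y=(1+o(1))\Big(y_0+\int_0^sw\,ds\Big).
\]
The lower bound in (\ref{ycomp}) follows at once. The upper bound follows from (\ref{wup}), because $\Lambda$ is within constant factors of $|\ln\ve|+|\ln(y_0+s)|$ along the ray.

Finally, $\Gamma l=y+2sw$ and $\Gamma\dot l=\dot y+2s\dot w-\dot\Gamma l$. With (\ref{lag})--(\ref{ycomp}) these give
\[
1-o(1)\le\Gamma l/y\le\Lambda^{C_1+1},\qquad|H|+|\theta|\le\Lambda^{C_1+1}\beta .
\]
With the choice $K=C_1+2$, every trial bound has now been improved.

\section{Evolution up to the light cone of the singularity}

We first check the continuation criterion of Section 4. Fix $\ve$, and suppose that $y_0$ is bounded below. The trial bounds keep $y$ and $l$ away from zero and bound all the unknowns. Equations (\ref{wave}) and (\ref{Gr}) bound $\nabla X$, $\nabla{\bf Y}$ and $\nabla\Gamma$. The derivatives $y'$ and $\dot y'$ are bounded by (\ref{B2}) for $r\le1$, and by $ry'=\Gamma l-y$ for $r\ge1$. Hence $e_-'$ is bounded away from the axis, and near the axis it is bounded by (\ref{core}). The $r$ derivative of the second equation in (\ref{yl}) is then a linear ordinary differential equation for $l'$ with bounded coefficients. So $l'$ and $\dot l'$ are bounded too, and the solution continues.

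In the first stage, then, the solution and the trial bounds persist until either $t=t_f$ or $y(t,0)$ tends to zero. On the axis $y\ddot y=-1+o(1)$. Comparison with (\ref{newt}), together with (\ref{fall}) for small $y$, shows that the second alternative occurs, at a time
\[
t_0=\sqrt{\pi/2}+o(1)<t_f .
\]

In the second stage, fix $u_1<t_0$. On $\{u\le u_1\}$ the function $y_0$ is bounded below. The part of this set with $t\ge t_0$ stays away from the axis. Its inner boundary is an outgoing ray, so no boundary data are needed there. The same argument carries the solution to $t=t_f$. Since $u_1$ is arbitrary, the solution is smooth, and all our bounds hold, on the whole of $\UU\cap\{u<t_0\}$.

As $u$ increases to $t_0$, the rays from the axis increase to a limiting curve $\HH$. Their slopes $L$ are uniformly bounded, so $\HH$ is Lipschitz and starts at $(t_0,0)$. It reaches the surface $r=1$ at time $t_0+o(1)<t_f$. By the results of Section 7, everywhere below $\HH$,
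\begin{equation}\label{low}
y\ge c\,\sigma,\qquad l\ge c\,\sigma .
\end{equation}
Also $M=1+o(1)$, since this holds initially and $X\lesssim\eta$.

On each set $r\ge r_1>0$, the functions $L$, $M$, $B$, $\rho$, $\Gamma$ and $\dot R$ therefore have bounded time derivatives, and so extend continuously to $\HH$. The limiting metric is non-degenerate by (\ref{low}). Passing to the limit in $dt/dr=L$ shows that $\HH$ is an outgoing radial null ray. The wave variables $X$ and $Y$ are bounded up to $\HH$ as well. Moreover, for $k=1$ the estimate (\ref{flux}) contains no factor of $\delta$. On each surface of constant $t$, right up to $\HH$, it gives
\begin{equation}\label{L2}
\int P\big(\dot X^2+\dot Y^2/R^2\big)\,dr\le\ve^{16/5}.
\end{equation}
By (\ref{wave}), $X$ and $Y$ thus have limits at $\HH$ along these surfaces, for $r>0$.

\section{The time dependent exterior}

Our solution is smooth across the surface of the cloud, so no junction conditions arise. It remains to continue the vacuum part to infinity. For $r\ge1$ the form $dT=\Gamma\,dt+L\dot R\,dr$ is closed, by (\ref{Gr}), and
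\[
-dT^2+dR^2=(\Gamma^2-\dot R^2)(-dt^2+L^2dr^2).
\]
By (\ref{slow}) we may use $T$ and $R$ as coordinates. The metric takes the Einstein--Rosen form \cite{er}
\[
ds^2=e^{2\gamma-2\psi}(-dT^2+dR^2)+e^{2\psi}dz^2+R^2e^{-2\psi}d\phi^2 ,
\]
with $e^\psi=M$ and $e^{2\gamma}=M^2/(\Gamma^2-\dot R^2)$. In terms of $x_\pm=T\pm R$, the vacuum equations are
\begin{equation}\label{ER}
\partial_\pm\big(\sqrt R\,\partial_\mp\psi\big)=\pm\frac{\partial_\pm\psi}{4\sqrt R},\qquad
\partial_\pm\gamma=\pm2R\,(\partial_\pm\psi)^2 .
\end{equation}

Choose a smooth spacelike curve $S$ as follows. It starts where $\HH$ leaves the cloud and runs at constant $t$ to $\ve r=1$. It then descends within $\UU$, joins the initial surface by $\ve r=4$, and follows that surface to infinity. The descent is possible because $l=1+o(1)$ for $\ve r\ge1$.

By Section 8, the data $\psi$, $\partial_\pm\psi$ and $\gamma$ are smooth on $S$ and have finite limits at its starting point. There $R>0$, and $x_-$ has a finite value $x_*$. Along the initial surface, $|dT/dR|=|\dot R|/\Gamma$ stays below a constant less than one, so $x_\pm\to\pm\infty$. The future domain of dependence of $S$ is therefore the entire region above $S$ with $x_-<x_*$.

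In this region $R$ is bounded below, so the first pair of equations in (\ref{ER}) is a linear hyperbolic system for $\sqrt R\,\partial_\pm\psi$ with bounded coefficients. Integration along the characteristics gives a solution throughout the region, smooth for $x_-<x_*$ and continuous up to $x_-=x_*$. The functions $\psi$ and $\gamma$ follow by quadrature. Thus $\HH$ continues as the line $T-R=x_*$ to $R=\infty$, and every distant observer at fixed $R$ meets it after a finite proper time. This proves part (iii) of the theorem.

\section{Nature of the singularity}

On the axis $\Gamma=M$. Since $X\lesssim\eta$ is integrable in time, $M$ tends to a limit $M_0=1+o(1)$. By (\ref{yl}) and (\ref{e}), $y\ddot y\to-M_0$ as $\tau\to0$. Hence
\[
\dot y^2\sim2M_0\ln(1/y),\qquad\tau\sim\frac{y}{\sqrt{2M_0\ln(1/y)}} .
\]
This gives the first relation in (\ref{law}). On the axis (\ref{scal}) reduces to $4\pi\rho=2\Gamma/y^2$, which gives the second. The Ricci scalar equals $8\pi\rho$, so $t=t_0$, $r=0$ is a curvature singularity. This proves part (ii).

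The expansions of the outgoing and ingoing radial null geodesics are positive multiples of $(\dot R\pm\Gamma)/R$. By (\ref{slow}) they have opposite signs, as they also do in the Einstein--Rosen region. So no cylinder is trapped. No shells cross, since $R'=\ve\Gamma l\ge\ve y/2$. This completes the proof of part (i), and of the theorem.

On $\HH$ we have $y_0=0$, so (\ref{ycomp}) gives $y\approx r^2$. Along the ray that leaves the singularity, the density near the axis therefore behaves as $(R/\ve)^{-4/3}$, up to powers of a logarithm.

\section{Comparison with homogeneous and finite clouds}

In the homogeneous solution of \cite{gssv}, all three directions contract as $\tau^{2/3}$, the density obeys $6\pi\rho\tau^2=1$, and all shells become singular together. In our solutions the axial direction keeps a finite length and the singularity begins on the axis alone. The covered singularity of \cite{gssv} is therefore not the fate of a light cylinder released from rest with a centrally peaked density. This remains true for profiles that are nearly uniform over most of the cloud, since $C_0$ is arbitrary, although $\ve$ must then be smaller.

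The same singularity also occurs in a finite cloud. Let $\xi$ be the distance from the $z$ axis in Euclidean space, and let $D$ be a profile as in Section 3. Take time symmetric data with spatial metric
\[
\chi^4(d\xi^2+dz^2+\xi^2d\phi^2),\qquad\Delta\chi=-D(\xi^2/\ve^2),\qquad\chi|_{\xi=0}=1,
\]
where $\chi$ depends only on $\xi$. The only constraint is $2\pi\rho\chi^5=-\Delta\chi$. Here $\chi=1+\ve^2\varphi(\xi/\ve)$ for a fixed function $\varphi$ of logarithmic growth. One finds $R=\chi^4\xi$ and $dY/d\xi=2\xi\chi_\xi^2$. So (\ref{D1}) and (\ref{D2}) hold with a fixed $C_0$, after $\ve$ is changed by a factor $1+O(\ve^2)$, and our results on $\UU$ apply.

Let $\varrho^2=\xi^2+z^2$, and put
\[
a=\max_{\xi\le21}|\chi-1|=O(\ve^2|\ln\ve|),\qquad\chi_1=1-6a+80a/\varrho .
\]
Then $\chi_1\ge\chi+a$ for $\varrho\le10$, and $\chi_1\le\chi-a$ for $20\le\varrho\le21$. Let $h$ be a smooth convex function with $h(x)=|x|$ for $|x|\ge a/2$. Replace $\chi$ by $\frac12[\chi+\chi_1-h(\chi-\chi_1)]$ for $10\le\varrho\le20$, and by $\chi_1$ for $\varrho\ge20$.

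The new conformal factor is smooth and positive. It is superharmonic, because $|h'|\le1$ and $h''\ge0$. It therefore defines data for a finite cloud with $\rho\ge0$, which are Schwarzschild data of mass $O(a)$ for $\varrho\ge20$. The cloud consists of a long cylinder and a distant surrounding shell.

Since $M=1+o(1)$ and $t_f<2$, the part of our solution over $\UU$ with $|z|\le1$ lies in the domain of dependence of the ball $\varrho\le10$, where the data are unchanged. The finite cloud therefore forms a line singularity along the segment $|z|\le1$, obeying (\ref{law}). Light from this segment leaves the cylinder and travels a distance of order $1/\ve$ times its radius through vacuum. This singularity is locally naked; we have not shown that its light reaches infinity.

\section{Conclusion}

We have proved that an open set of smooth solid dust cylinders of small mass per unit length collapses to a globally naked shell-focusing singularity. The gravitational waves have been included exactly, and the solution has been constructed up to the whole future light cone of the singularity. The leading behaviour of the central density does not depend on the initial data.

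The theorem does not cover heavy or rotating cylinders, the second wave polarization, or perturbations that break the symmetry near the axis. On $\HH$ we control the time derivatives of the wave variables only in the square integrable sense of (\ref{L2}). Whether the curvature is bounded there, and how the spacetime continues beyond $\HH$, are left open.

\begin{thebibliography}{99}
\bibitem{es} D. M. Eardley and L. Smarr, Phys. Rev. D {\bf 19}, 2239 (1979).
\bibitem{chr} D. Christodoulou, Commun. Math. Phys. {\bf 93}, 171 (1984).
\bibitem{smith} M. Smith, {\it Shell crossing and the dynamical formation of thin shells in the collapse of self-gravitating relativistic dust}, arXiv:2611.22970.
\bibitem{jk} P. S. Joshi and A. Kr\'olak, Class. Quantum Grav. {\bf 13}, 3069 (1996).
\bibitem{tho} K. S. Thorne, in {\it Magic Without Magic}, ed. J. Klauder (Freeman, 1972), p. 231.
\bibitem{ech} F. Echeverria, Phys. Rev. D {\bf 47}, 2271 (1993).
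\bibitem{nol} B. C. Nolan, Phys. Rev. D {\bf 65}, 104006 (2002).
\bibitem{nkmh} K. Nakao, Y. Kurita, Y. Morisawa and T. Harada, Prog. Theor. Phys. {\bf 117}, 75 (2007).
\bibitem{gssv} S. Gutti, T. P. Singh, P. A. Sundararajan and C. Vaz, {\it Gravitational collapse of an infinite dust cylinder}, arXiv:gr-qc/0212089.
\bibitem{tm} P. Tod and F. C. Mena, Phys. Rev. D {\bf 70}, 104028 (2004), arXiv:gr-qc/0405102.
\bibitem{nn} B. C. Nolan and L. V. Nolan, Class. Quantum Grav. {\bf 21}, 3693 (2004).
\bibitem{sv} J. M. M. Senovilla and R. Vera, Class. Quantum Grav. {\bf 17}, 2843 (2000).
\bibitem{brito} I. Brito, M. F. A. da Silva, F. C. Mena and N. O. Santos, {\it Cylindrically symmetric inhomogeneous dust collapse with a zero expansion component}, arXiv:1709.10458.
\bibitem{mena} F. C. Mena, {\it Cylindrically symmetric models of gravitational collapse to black holes: a short review}, arXiv:1612.08696.
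\bibitem{chi} T. Chiba, Prog. Theor. Phys. {\bf 95}, 321 (1996).
\bibitem{nm} K. Nakao and Y. Morisawa, {\it High speed dynamics of collapsing cylindrical dust fluid}, arXiv:gr-qc/0304076.
\bibitem{st} S. L. Shapiro and S. A. Teukolsky, Phys. Rev. Lett. {\bf 66}, 994 (1991).
\bibitem{pen} M. V. Penston, Mon. Not. R. Astron. Soc. {\bf 144}, 425 (1969).
\bibitem{ghj} Y. Guo, M. Had\v zi\'c and J. Jang, Arch. Ration. Mech. Anal. {\bf 239}, 431 (2021).
\bibitem{hs} M. Had\v zi\'c and J. Speck, J. Hyperbolic Differ. Equ. {\bf 12}, 87 (2015).
\bibitem{mor} C. S. Morawetz, Proc. R. Soc. Lond. A {\bf 306}, 291 (1968).
\bibitem{kato} T. Kato, Arch. Ration. Mech. Anal. {\bf 58}, 181 (1975).
\bibitem{majda} A. Majda, {\it Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables} (Springer, 1984), Chapter 2.
\bibitem{er} A. Einstein and N. Rosen, J. Franklin Inst. {\bf 223}, 43 (1937).
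\end{thebibliography}

\end{document}
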